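\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spe}{sp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\bB}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Biot--Savart forms and intersection without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

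\begin{abstract}
On a compact real-analytic manifold with a smooth Riemannian metric, the heat regularization of a subanalytic chain has a limit after pull-back by any analytic map. The Biot--Savart equation pulls back with it, in every codimension and with no transversality assumption. This gives a Gauss formula for cycles that may be singular and may intersect. We then show that $e^{-t\Delta}S\wedge e^{-t\Delta}T$ converges for any two subanalytic chains. The limit is the product of a canonical, local, everywhere defined homotopy commutative algebra of currents, which extends both the wedge product of forms and the transverse intersection of chains. A variant of the argument gives a local, everywhere defined $E_\infty$ intersection product on subanalytic chains with integer coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gauss's integral computes the linking number of two knots in $\R^3$ by pulling back a singular form, the fundamental solution of $d\omega=\delta_0$. On a compact oriented Riemannian manifold $M^n$, Hodge theory offers a substitute. Let $T$ be a closed current, $H_T$ its harmonic part and $G$ the Green operator. Then the \emph{Biot--Savart form} $\BS(T)=d^*G(T)$ solves
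\begin{equation}\label{eq:BS}
d\omega=T-H_T.
\end{equation}
To extract intersection and linking numbers from \eqref{eq:BS} one has to pull it back, which is not possible for general currents. Cibotaru and Mari \cite{CM} do so when $T$ is a smooth submanifold of codimension $1$, $3$ or $n$, or a minimal one of codimension $2$, and the map is transverse to it. They show that $\BS(T)$ then extends to the oriented blow-up, and they deduce a linking formula in dimension three.

We remove the restrictions on codimension, on smoothness of the cycle, and on transversality. The last is the serious one, because without transversality it is not clear what the pull-back of $T$ should be. For the diagonal map this is the classical problem of intersecting chains that are not in general position.

We work in the subanalytic category. From now on a \emph{manifold} is compact, oriented, real-analytic and without boundary, while forms and metrics are only $C^\infty$. Every closed smooth manifold has an analytic structure, which can be chosen to make a given closed submanifold analytic. We call a current \emph{tame} if it is a finite sum of currents $g_*(\omega\wedge[C])$, where $g$ is an analytic map, $\omega$ a smooth form and $C$ a subanalytic chain. Tame currents form a complex $\cT(M)$, graded by degree. It contains the smooth forms and the subanalytic chains, in particular all complex subvarieties.

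\begin{theorem}\label{T1}
Let $X$ be a Riemannian manifold, $f:N\to X$ any analytic map and $T\in\cT(X)$. Then
\[
f^!T:=\lim_{t\to0}f^*e^{-t\Delta}T
\]
exists and is a tame current supported in $f^{-1}(\supp T)$. Moreover:
\begin{itemize}
\item[(i)] $f^!$ commutes with $d$. It is the usual pull-back on smooth forms, and also near every point where $T$ is an analytic submanifold transverse to $f$.
\item[(ii)] $\BS(T)$ is tame, and $f^!\BS(T)$ is a form with $L^1$ coefficients which equals $f^*\BS(T)$ off $f^{-1}(\supp T)$. If $T$ is closed, then
\[
d\,f^!\BS(T)=f^!T-f^*H_T.
\]
\end{itemize}
\end{theorem}

For the diagonal $M\to M\times M$ we obtain a product
\begin{equation}\label{eq:prod}
S\cdot T:=\lim_{t\to0}\ e^{-t\Delta}S\wedge e^{-t\Delta}T\in\cT(M),\qquad S,T\in\cT(M).
\end{equation}
It computes the Gauss integral. Let $\bB(x,y)$ be the kernel of $d^*G$, with signs fixed by $\BS([A])(x)=\int_{y\in A}\bB(x,y)$.

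\begin{theorem}\label{T2}
Let $A$ and $B$ be subanalytic cycles in $M^n$, $n\ge2$, null-homologous over $\R$, with $\dim A+\dim B=n-1$. They may intersect. Then $\bB$ is absolutely integrable over $B\times A$, and for every tame $\Sigma$ with $d\Sigma=[A]$,
\[
\int_{B\times A}\bB=\int_M\Sigma\cdot[B].
\]
If $A$ and $B$ are disjoint, this is their linking number.
\end{theorem}

The product \eqref{eq:prod} is graded commutative and satisfies the Leibniz rule. It cannot be associative (Example \ref{ex:circle}). Our main result is that associativity holds up to a complete system of local homotopies. Recall that a \emph{$C_\infty$-algebra} is a complex with operations $m_j$ of degree $2-j$, $j\ge2$, which satisfy Stasheff's associativity relations and vanish on shuffles \cite[\S13.1]{LV}.

\begin{theorem}\label{T3}
A Riemannian metric on $M$ determines a $C_\infty$-algebra structure on $\cT(M)$ with $m_2(S,T)=S\cdot T$ and the following properties.
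\begin{itemize}
\item[(i)] The $m_j$ are graded multilinear over the smooth forms, and
\[
\supp m_j(T_1,\dots,T_j)\subset\supp T_1\cap\dots\cap\supp T_j.
\]
\item[(ii)] If $\omega$ is smooth, then $\omega\cdot T=\omega\wedge T$, and $m_j(\dots,\omega,\dots)=0$ for $j\ge3$.
\item[(iii)] The product of two chains is their geometric intersection wherever they meet as transverse analytic submanifolds. For $j\ge3$, $m_j$ vanishes on chains whose common intersection has at most the expected dimension.
\item[(iv)] The inclusion $\Omega(M)\subset\cT(M)$ is a quasi-isomorphism and a strict morphism of $C_\infty$-algebras.
\end{itemize}
\end{theorem}

Thus the real Massey products and the minimal model of $M$ can be computed from chains in arbitrary position, by operations that take place where the chains meet. If one gives up canonicity and strict commutativity, the method works over the integers. Let $\cC(M)$ be the complex of subanalytic chains with integer coefficients, graded by codimension.

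\begin{theorem}\label{T4}
$\cC(M)$ is an algebra over an $E_\infty$ operad, in such a way that the value of every operation is supported in the intersection of the supports of its arguments. The product is the geometric intersection wherever the chains meet as transverse analytic submanifolds. The operations of negative degree vanish on chains whose common intersection has at most the expected dimension.
\end{theorem}

Since Lefschetz, the intersection of geometric chains has been treated as a partially defined operation. Hardt \cite{H1} developed it for real-analytic chains under dimension hypotheses, and Bernig and Lebovici \cite{BL} pull back subanalytic currents under transversality hypotheses. McClure \cite{Mc} proved that PL chains form a partially defined commutative algebra, which by Wilson \cite{Wi} is quasi-isomorphic to an $E_\infty$-algebra. The geometric cochains of Friedman, Medina-Mardones and Sinha \cite{FMS} also have a partially defined product.

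There are several results in other directions. Sullivan \cite{Su} built local $C_\infty$ structures on a fixed cell complex by an acyclicity argument, and our recursion follows that idea. An, Lawrence and Sullivan \cite{ALS} assign fractional products to cells of a cubical lattice that are not in general position. Wang \cite{Wa} studies a binary product of currents defined by de Rham regularization. The new feature of Theorems \ref{T3} and \ref{T4} is that all operations act on all chains, preserve supports, and extend the geometric intersection. In Theorem \ref{T2} the case of disjoint cycles is essentially known; see Harris \cite{Ha} and Vogel \cite{Vo}.

The analytic input is a property of the heat kernel $K_t(x,y)$, viewed as an $n$-form on $X^n\times X^n$.

\begin{theorem}\label{T5}
In local coordinates put $t=s^2$ and $x=y+sv$. In the variables $(s,y,v)$, the closed form
\[
\bK:=K_t-dt\wedge d_x^*K_t
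\]
is smooth up to $s=0$, and rapidly decreasing in $v$ with all its derivatives.
\end{theorem}

The standard expansion of the heat kernel allows a pole of order $n+1$ at $s=0$. Its absence is a cancellation of the kind found by Getzler \cite{Ge}; compare \cite{Ma}, and \cite{AS} in dimension three. Once it is known, convergence follows from the finite volume of subanalytic sets. This use of finite volume is modelled on Harvey and Lawson \cite{HL}, and tame currents are close in spirit to the semi-algebraic forms of Kontsevich and Soibelman, developed in \cite{HLTV}.

\section{Tame currents}

A current of degree $k$ is a $k$-form with distribution coefficients. Our sign conventions are collected in Appendix \ref{app}. We write $\bS=\R\cup\{\infty\}$ for the circle, with coordinate $s$.

A \emph{subanalytic chain} is a finite integer combination of oriented analytic submanifolds that are subanalytic subsets. We use the following standard facts \cite{H2}, \cite[\S9.2]{KS}. Such chains have finite mass. They are stable under boundaries, products, push-forward by analytic maps, and restriction to subanalytic sets. Let $\Phi$ be an analytic map on an open subanalytic set, with subanalytic graph. Then the graph of $\Phi$ over a chain is a chain, and so is the preimage of a chain if $\Phi$ is a submersion.

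A current $T$ is \emph{normal} if $T$ and $dT$ have finite mass. We need two facts from \cite[4.1.15, 4.1.20]{Fe}.
\begin{itemize}
\item[(F1)] A normal current supported in a closed submanifold is the push-forward of a current on that submanifold.
\item[(F2)] A normal current of dimension $p$ vanishes if its support has zero $p$-dimensional Hausdorff measure.
\end{itemize}

It follows from the definition that tame currents are normal. They are stable under $d$, multiplication by smooth forms, exterior products and analytic push-forward.

\begin{definition}
Let $U$ be an open subanalytic subset of a manifold $W$. A \emph{tame form} on $U$ is a finite sum of smooth forms of the following type: $\Phi^*\Theta$ on an open subanalytic set $V\subset U$, and zero on $U\setminus V$. Here $\Theta$ is a smooth form on a manifold $Y$, and $\Phi:V\to Y$ is analytic with subanalytic graph in $W\times Y$.
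\end{definition}

Tame forms may be unbounded. They pull back to tame forms under analytic maps.

\begin{lemma}\label{lem:tame}
Let $\alpha$ be a tame form on $U\subset W$.
\begin{itemize}
\item[(i)] $\alpha$ is absolutely integrable over $C\cap U$ for every subanalytic chain $C$ of dimension $\deg\alpha$.
\item[(ii)] If $T\in\cT(W)$, then $\alpha\wedge T$ has finite mass on $U$, and its extension by zero to $W$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\alpha$ has a single summand. In (i), the integral of $|\alpha|$ is the integral of $|\Theta|$ over the graph of $\Phi$ on $C\cap V$, which has finite volume.

For (ii), let $T=g_*(\omega\wedge[C])$ and let $\Gamma$ be the graph of $\Phi\circ g$ over $C\cap g^{-1}(V)$. It is a subanalytic chain, so $(g\circ\mathrm{pr}_1)_*(\Theta\wedge\omega\wedge[\Gamma])$ is tame. This current is a finite measure concentrated on $V$, and it equals $\alpha\wedge T$ on $U$.
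\end{proof}

\section{The heat kernel for small time}

Let $X^n$ be a Riemannian manifold and $[\delta^X]$ the current of its diagonal. Set $K_t=e^{-t\Delta_x}[\delta^X]$. This is a smooth closed $n$-form on $X\times X$, and
\[
e^{-t\Delta}T=\int_yT(y)\wedge K_t(x,y).
\]
Since $dd_x^*+d_x^*d=\Delta_x$, the heat equation says that $\bK$ is closed.

Let $O$ be a small analytic coordinate ball, and put
\[
D=\{(s,y,v):0\le s\le1,\ y\in O,\ y+sv\in O\}.
\]
Let $\cS$ be the space of functions, or forms, on $D$ that are smooth up to $s=0$ and whose derivatives of every order are uniformly $O(|v|^{-\infty})$. If $a\in\cS$ vanishes at $s=0$, then $a/s=\int_0^1(\partial_sa)(\tau s,y,v)\,d\tau$ is in $\cS$. We use two standard properties of the heat kernel.
\begin{itemize}
\item[(H1)] Off the diagonal, $K_t$ extends smoothly to $t=0$ and vanishes there to infinite order.
\item[(H2)] If $k(t,x,y)$ is a coefficient of $K_t$ in the frame $dx^I\wedge dy^J$, then $s^nk(s^2,y+sv,y)$ belongs to $\cS$.
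\end{itemize}
Both follow from the asymptotic expansion \cite[Theorem 2.30]{BGV}. For (H2), note that $\operatorname{dist}(y+sv,y)^2/s^2$ is a positive definite quadratic form in $v$ with coefficients smooth in $(y,sv)$. The bound $|v|\le C/s$ takes care of the remainder.

The next identity is known in the theory of stochastic flows \cite{Ku,ELL}.

\begin{lemma}\label{lem:squares}
There are smooth vector fields $V_1,\dots,V_r$ on $X$ such that $\sum V_i\otimes V_i$ is the inverse metric and, on forms of all degrees,
\[
d^*=-\sum\iota_{V_i}L_{V_i},\qquad\Delta=-\sum L_{V_i}^2.
\]
\end{lemma}

\begin{proof}
Embed $X$ isometrically in $\R^r$ by Nash's theorem. Let $V_i=e_i^\top$ be the tangential part of the $i$-th basis vector. Then $\sum V_i\otimes V_i$ is the inverse metric, and $\nabla V_i$ is the shape operator in the direction $e_i^\perp$. Since $\sum e_i^\top\otimes e_i^\perp=0$, we get $\sum V_i\otimes\nabla V_i=0$. The difference $L_V-\nabla_V$ is linear in $\nabla V$, so
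\[
\sum\iota_{V_i}L_{V_i}=\sum\iota_{V_i}\nabla_{V_i}=-d^*.
\]
Taking the anticommutator with $d$ gives the formula for $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\kappa(s)$ be the pull-back of $K_{s^2}$ by $(y,v)\mapsto(y+sv,y)$, with $s$ fixed. Introduce the vector fields
\[
R=v\cdot\partial_v,\qquad Z_i=V_i(y+sv)\cdot\partial_v,\qquad Z_i^0=V_i(y)\cdot\partial_v.
\]
The field $V_i$, acting in $x$, becomes $s^{-1}Z_i$. By Lemma \ref{lem:squares} the heat equation reads
\begin{equation}\label{eq:heat}
s\,\partial_s\kappa=\Big(L_R+2\sum L_{Z_i}^2\Big)\kappa.
\end{equation}
In the variables $(s,y,v)$ we have
\begin{equation}\label{eq:K}
\bK=\kappa+\frac{ds}{s}\wedge\Big(\iota_R+2\sum\iota_{Z_i}L_{Z_i}\Big)\kappa.
\end{equation}
The term $\iota_R$ comes from $dx=dy+s\,dv+v\,ds$, and the sum comes from $-dt\wedge d_x^*$.

\smallskip
\noindent\textbf{Step 1:} $\kappa\in\cS$.

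By (H2) there is a least integer $j\ge0$ with $s^j\kappa\in\cS$. Let $\lambda$ be the value of $s^j\kappa$ at $s=0$. From \eqref{eq:heat},
\begin{equation}\label{eq:model}
\Big(j+L_R+2\sum L_{Z_i^0}^2\Big)\lambda=0.
\end{equation}
Suppose $\lambda\ne0$. Let $u(y,v)$ be a nonzero coefficient of $\lambda$ whose degree $q$ in the $dv$'s is maximal. The operator $L_{Z_i^0}$ differentiates the coefficients, up to terms that lower this degree. Hence
\[
\big(j+q+v\cdot\partial_v+2g^{ab}(y)\,\partial_{v^a}\partial_{v^b}\big)u=0.
\]
After Fourier transform in $v$, this says that $\hat u=e^{-g^{ab}\xi_a\xi_b}\,h(y,\xi)$, where $h$ is smooth and homogeneous of degree $m=j+q-n$ in $\xi$. So $m\ge0$ and $h$ is a polynomial in $\xi$. Its coefficients are nonzero multiples of the moments $\int v^\gamma u\,dv$ with $|\gamma|=m$.

Let $dy^J\wedge dv^I$ be the monomial complementary to that of $u$, so that $|I|=n-q$. Take $\chi\in C_c^\infty(O)$ and a cut-off function $\rho$ with small support, equal to $1$ near $0$. For $|\gamma|=m$, consider the test form
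\[
\eta=\chi(y)\,\rho(x-y)\,(x-y)^\gamma\,dy^J\wedge d(x-y)^I.
\]
It pulls back to $s^j\chi(y)\rho(sv)\,v^\gamma\,dy^J\wedge dv^I$. Since $K_t\to[\delta^X]$, dominated convergence gives
\begin{equation}\label{eq:moment}
\int_{\delta^X}\eta=\pm\iint\chi(y)\,v^\gamma u(y,v)\,dv\,dy.
\end{equation}
If $j=|\gamma|+|I|$ is positive, then $\eta$ restricts to zero on the diagonal. All the moments vanish, so $u=0$, a contradiction. Thus $j>0$ forces $\lambda=0$ and $s^{j-1}\kappa\in\cS$, contrary to the choice of $j$. Hence $j=0$.

\smallskip
\noindent\textbf{Step 2:} the coefficient of $ds/s$ in \eqref{eq:K} vanishes at $s=0$.

For $j=0$ the condition $m\ge0$ forces $q=n$ and $m=0$. So the argument of Step 1 shows that a rapidly decreasing $n$-form solving \eqref{eq:model} is determined by its integral in $v$. For $\kappa(0)$ this integral is the constant $\pm1$, by \eqref{eq:moment}.

Here is another solution. Let $\mu$ be the push-forward of the closed form $\mu_0=e^{-|w|^2/4}\,dw_1\wedge\dots\wedge dw_r$ under the surjective bundle map
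\[
O\times\R^r\to O\times\R^n,\qquad(y,w)\mapsto\Big(y,\sum w_iV_i(y)\Big).
\]
The fields $w\cdot\partial_w$ and $\partial_{w_i}$ project to $R$ and $Z_i^0$. A direct computation gives $(\iota_{w\cdot\partial_w}+2\sum\iota_{\partial_{w_i}}L_{\partial_{w_i}})\mu_0=0$. Therefore
\begin{equation}\label{eq:MQ}
\Big(\iota_R+2\sum\iota_{Z_i^0}L_{Z_i^0}\Big)\mu=0.
\end{equation}
Applying $d$, we see that $\mu$ solves \eqref{eq:model} with $j=0$. Its integral in $v$ is a nonzero constant. So $\kappa(0)$ is a constant multiple of $\mu$, and it satisfies \eqref{eq:MQ}.

The two steps and \eqref{eq:K} give $\bK\in\cS$.
\end{proof}

\begin{remark}
Up to normalization, $\mu$ is the Mathai--Quillen Thom form of $TX$; see \cite{La}. We will not use this.
\end{remark}

\begin{corollary}\label{cor:tame}
With $t=s^2$, the form $\bK$ is tame on $\{0<s<1\}\subset X\times X\times\bS$.
\end{corollary}

\begin{proof}
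Choose finitely many balls $O_a$ and functions $\chi_a\in C_c^\infty(O_a\times O_a)$ with sum $1$ near the diagonal. By (H1), $(1-\sum\chi_a)\bK$ extends smoothly to $X\times X\times\bS$.

Write $\chi_a\bK$ in the variables $(s,y,v)$ and extend it by zero. By Theorem \ref{T5} it is smooth on $[0,1]\times X\times S^n$, where $S^n=\R^n\cup\{\infty\}$. So it extends to a smooth form $\Theta_a$ on $\bS\times X\times S^n$. Then $\chi_a\bK=\Phi_a^*\Theta_a$ for the map $\Phi_a(x,y,s)=(s,y,(x-y)/s)$, whose graph is subanalytic.
\end{proof}

\section{Pull-back of Biot--Savart forms}

Later we need the pull-back in families, so we allow a parameter manifold $B$ from the start. For an analytic map $f:N\to X$, we also write $f$ for $f\times\id_B$.

\begin{definition}\label{def:op}
A \emph{local operation over $f$} of degree $p$ is a family of linear maps $P:\cT^k(X\times B)\to\cT^{k+p}(N\times B)$, for all $k$ and all manifolds $B$, such that:
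\begin{itemize}
\item[(O1)] $\supp P(T)\subset f^{-1}(\supp T)$;
\item[(O2)] $P$ commutes with $(\id\times g)_*$ for every analytic $g:B\to B'$, and $P(T\times S)=P(T)\times S$ for every $S\in\cT(B')$;
\item[(O3)] $P(\varphi\wedge T)=(-1)^{p|\varphi|}\varphi\wedge P(T)$ for every $\varphi\in\Omega(B)$.
\end{itemize}
Local operations form a complex, with differential $\partial P=dP-(-1)^pPd$.
\end{definition}

For $T\in\cT(X\times B)$ put $T_t=e^{-t\Delta_x}T$. This current is smooth in $x$, so it has the pull-back
\[
f^*T_t=\int_yT(y,b)\wedge K_t(f(z),y)\in\cT(N\times B).
\]

\begin{prop}\label{prop:pull}
The limit $f^!T=\lim_{t\to0}f^*T_t$ exists. It defines a local operation of degree zero with $\partial f^!=0$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:tame} and Lemma \ref{lem:tame}, the current $T(y,b)\wedge\bK(f(z),y,s)$ has finite mass on $\{0<s<1\}$, and its extension by zero is tame. Push it forward along $y$ and $s$. We find that
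\[
h_\varepsilon T:=\int_\varepsilon^1f^*d_x^*T_t\,dt
\]
converges in mass to a tame current $hT$ as $\varepsilon\to0$. The heat equation gives
\[
f^*T_\varepsilon=f^*T_1+d\,h_\varepsilon T+h_\varepsilon\,dT.
\]
So the limit exists and equals the tame current $f^*T_1+d\,hT+h\,dT$.

Each map $T\mapsto f^*T_t$ commutes with $d$ and satisfies (O2) and (O3). These properties pass to the limit. Property (O1) follows from (H1).
\end{proof}

\begin{lemma}\label{lem:transv}
Let $P$ be a linear map of degree zero, on tame currents or on subanalytic chains. Assume that it satisfies \textup{(O1)}, commutes with $d$, and sends $1$ to $1$. Suppose that $T=[L]$ near $f(z)$, where $L$ is an analytic submanifold transverse to $f$ at $z$. Then $P(T)$ is the usual pull-back of $[L]$ near $z$.
\end{lemma}

\begin{proof}
By (O1), $P$ acts on germs. Let $u_1,\dots,u_c$ be independent analytic equations for $L$ near $f(z)$. The functions $u_i'=u_i\circ f$ are independent at $z$. With $\theta$ the Heaviside function, put
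\[
Q_i=d\theta(u_1)\wedge\dots\wedge d\theta(u_i),\qquad Q_i'=d\theta(u_1')\wedge\dots\wedge d\theta(u_i').
\]
These are germs of subanalytic chains, with $Q_0=1$ and $Q_c=\pm[L]$.

Assume that $P(Q_i)=Q_i'$ near $z$. By (O1), the current
\[
P\big(\theta(u_{i+1})Q_i\big)-\theta(u_{i+1}')Q_i'
\]
is supported in $\{u_1'=\dots=u_{i+1}'=0\}$ near $z$. It has degree $i$, so it vanishes near $z$ by (F2). Applying $d$ gives $P(Q_{i+1})=Q_{i+1}'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence and (i) follow from Proposition \ref{prop:pull} and Lemma \ref{lem:transv}. For (ii), write
\[
\BS(T)=\int_0^\infty d^*e^{-t\Delta}T\,dt.
\]
The integral over $[1,\infty)$ is a smooth form. The integral over $(0,1)$ is the current $hT$ for $f=\id$. So $\BS(T)$ is tame. Next,
\[
f^*e^{-\varepsilon\Delta}\BS(T)=h_\varepsilon T+f^*\int_1^\infty d^*e^{-t\Delta}T\,dt.
\]
These are smooth forms converging in mass, that is, in $L^1$. By (H1) they converge locally uniformly to $f^*\BS(T)$ off $f^{-1}(\supp T)$. Finally, apply $f^!$ to \eqref{eq:BS}.
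\end{proof}

\begin{remark}
The theorem fails for $C^\infty$ maps. Near the origin of a flat $2$-torus, $\BS(\delta_0)$ is $\pm(2\pi)^{-1}d\arg$ plus a smooth form. The pull-back of $d\arg$ by the smooth curve $\tau\mapsto e^{-1/\tau^2}e^{i/\tau}$ is $-\tau^{-2}d\tau$, which is not integrable.
\end{remark}

\section{Linking numbers}

Let $A$ and $B$ be disjoint null-homologous cycles with $\dim A+\dim B=n-1$, and let $d\Sigma=[A]$. Then $\Sigma$ is closed on $M\setminus A$, and the \emph{linking number} is the value of its cohomology class on $B$. Up to a sign depending on the dimensions, this is the intersection number of $B$ with a chain bounded by $A$.

\begin{proof}[Proof of Theorem \ref{T2}]
In each bidegree, $\bB=\pm\int_0^\infty d_x^*K_t\,dt$ off the diagonal. The diagonal meets $B\times A$ in a null set, because $n\ge2$.

On the $n$-dimensional chain $B\times A\times(0,1)$ the form $\bK$ restricts to $-dt\wedge d_x^*K_t$. It is absolutely integrable by Corollary \ref{cor:tame} and Lemma \ref{lem:tame}(i). For $t\ge1$ the form $d_x^*K_t$ decays exponentially. By Fubini's theorem, $\bB$ is absolutely integrable and
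\[
\int_{B\times A}\bB=\int_0^\infty\Big(\int_Bd^*e^{-t\Delta}[A]\Big)dt.
\]
Let $F(t)=\int_Be^{-t\Delta}\Sigma$. Since $B$ is a cycle, the inner integral above is $-F'(t)$. Since $B$ is null-homologous, $F(\infty)=\int_BH_\Sigma=0$. Finally,
\[
F(2t)=\int_Me^{-t\Delta}\Sigma\wedge e^{-t\Delta}[B]\longrightarrow\int_M\Sigma\cdot[B]\qquad(t\to0).
\]
This proves the formula. If the cycles are disjoint, take $\Sigma=\BS([A])$. It is smooth near $B$, and its period on $B$ is $\int_{B\times A}\bB$.
\end{proof}

\section{Uniqueness of the pull-back}

We now show that local operations with $P(1)=0$ form a contractible complex. So the pull-back is unique up to homotopy, the homotopy is unique up to a higher homotopy, and so on. The first step is that locality forces linearity over forms.

\begin{lemma}\label{lem:linear}
Let $P$ be a local operation over $f$ of degree $p$.
\begin{itemize}
\item[(i)] $P(\varphi\wedge T)=(-1)^{p|\varphi|}f^*\varphi\wedge P(T)$ for every $\varphi\in\Omega(X\times B)$.
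\item[(ii)] If $P(1)=0$, then $P$ vanishes on every current $\int_{B'}k\wedge(1\times S)$ with $k\in\Omega(X\times B\times B')$ and $S\in\cT(B\times B')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde T$ be the push-forward of $T$ under $(x,b)\mapsto(x,b,x)$. Call the last coordinate $y$, and regard $(b,y)$ as the parameter. Then $\varphi\wedge T=\int_y\varphi(y,b)\wedge\widetilde T$. By (O2) and (O3),
\[
P(\varphi\wedge T)=(-1)^{p|\varphi|}\int_y\varphi(y,b)\wedge P(\widetilde T).
\]
By (O1), $P(\widetilde T)$ is supported on the submanifold $\{y=f(z)\}$. By (F1) we may therefore replace $\varphi(y,b)$ by $f^*\varphi$. Since $\int_yP(\widetilde T)=P(T)$, this proves (i). Part (ii) follows from (i) and (O2).
\end{proof}

For $T\in\cT(X\times B)$ define, with $t=s^2$,
\[
ET=\mathbf 1_{\{0<s<1\}}\big(T_t-dt\wedge d_x^*T_t\big)=\int_y\mathbf 1_{\{0<s<1\}}\,T(y,b)\wedge\bK.
\]
By Corollary \ref{cor:tame} and Lemma \ref{lem:tame}, this is a tame current on $X\times\bS\times B$. Since $\bK$ is closed and $T_t\to T$,
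\begin{equation}\label{eq:E}
d\,ET=E\,dT+\delta_0\wedge T-\delta_1\wedge T_1.
\end{equation}
Here $\delta_a=\delta(s-a)\,ds$. Let $J$ be integration over $\bS$, normalized by $J(\delta_0\wedge T)=T$. Then $dJ=-Jd$.

\begin{theorem}\label{thm:contract}
Let $P$ be a local operation over $f$ of degree $p$ with $P(1)=0$. Then
\[
\sigma P:=-J\circ P\circ E
\]
is a local operation of degree $p-1$ with $(\sigma P)(1)=0$, and
\[
\partial(\sigma P)+\sigma(\partial P)=P.
\]
\end{theorem}

\begin{proof}
The operators $E$ and $J$ do not involve $B$, so $\sigma P$ satisfies (O2) and (O3). Also $E1=1\times\mathbf 1_{(0,1)}$, so $(\sigma P)(1)=0$.

Property (O1) needs an argument, since heat spreads instantly. Suppose that $(f(z),b)\notin\supp T$. Choose functions $\chi,\chi'$ on $X\times B$ with disjoint supports, such that $\chi=1$ near $(f(z),b)$ and $\chi'=1$ near $\supp T$. By (H1), the form $\chi(x,b)\chi'(y,b)\bK$ is smooth for $0\le s\le1$, so it extends smoothly to $s\in\bS$. Thus $\chi\,ET$ is of the type considered in Lemma \ref{lem:linear}(ii). By that lemma,
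\[
f^*\chi\cdot P(ET)=P(\chi\,ET)=0.
\]
Hence $(\sigma P)(T)$ vanishes near $(z,b)$.

It remains to prove the homotopy formula. By (O2) we have $P(\delta_a\wedge S)=(-1)^p\delta_a\wedge P(S)$; see Appendix \ref{app}. By Lemma \ref{lem:linear}(ii), $P(T_1)=0$. Using \eqref{eq:E},
\begin{align*}
d(\sigma P)T&=J(\partial P)ET+(-1)^pJP\big(E\,dT+\delta_0\wedge T\big)\\
&=-\sigma(\partial P)T+(-1)^{p-1}(\sigma P)\,dT+PT.\qedhere
\end{align*}
\end{proof}

\begin{corollary}
Up to chain homotopies that are local operations, $f^!$ is independent of the metric and $(f\circ g)^!=g^!f^!$.
\end{corollary}

\begin{proof}
In both cases the difference $P$ is a local operation with $\partial P=0$ and $P(1)=0$. Hence $P=\partial(\sigma P)$.
\end{proof}

\section{The intersection product}\label{sec:product}

A \emph{$j$-ary local operation} on $M$ is a family of linear maps
\[
P:\cT(M\times B_1)\otimes\dots\otimes\cT(M\times B_j)\to\cT(M\times B_1\times\dots\times B_j)
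\]
of a fixed degree, subject to the following conditions. Identify the source with the span of the product currents on $M^j\times\prod B_i$. We require (O1) for product currents, with $f$ the diagonal $M\to M^j$. We require (O2) and (O3) for one factor $B_i$ at a time.

These operations form a complex under $\partial$. The symmetric group acts by permuting the arguments together with their parameters. Substituting one local operation into an argument of another gives a local operation. So they form a differential graded operad.

Call $P$ \emph{normalized} if it vanishes whenever one argument is the constant $1$.

\begin{lemma}\label{lem:norm}
The complex of normalized $j$-ary local operations has a contracting homotopy $\sigma$ that commutes with the symmetric group.
\end{lemma}

\begin{proof}
Let $E_i$ be the operator $E$ applied to the $i$-th argument, and put $\sigma_iP=-JPE_i$. Fix the other arguments. Then $P$ is a local operation over the projection $M\times\prod_{l\ne i}B_l\to M$, and it vanishes on $1$. By Theorem \ref{thm:contract}, $\sigma_iP$ satisfies (O1)--(O3) and is normalized in the $i$-th argument. In the other arguments it inherits these properties from $P$.

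Identity \eqref{eq:E} holds for $E_i$ on product currents, with the heat operator acting on the $i$-th factor. So the last computation in the proof of Theorem \ref{thm:contract} gives $\partial\sigma_i+\sigma_i\partial=\id$. Take $\sigma=\frac1j\sum_i\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $m_2$ be the pull-back $f^!$ by the diagonal of $M\times M$, for the product metric, restricted to product currents. It is a binary local operation with $\partial m_2=0$, and without parameters it is given by \eqref{eq:prod}. It is graded commutative, and $1$ is a two-sided unit.

We shift degrees by one in the usual way, so that every $m_j$ has degree $1$. Let $[\ ,\ ]$ be the Gerstenhaber bracket of the operad. Stasheff's relations read
\begin{equation}\label{eq:stasheff}
\partial m_j+U_j=0,\qquad U_j:=\frac12\sum_{\substack{a+b=j+1\\ a,b\ge2}}[m_a,m_b].
\end{equation}
Let $j\ge3$. Suppose that $m_2,\dots,m_{j-1}$ satisfy \eqref{eq:stasheff} and vanish on shuffles, and that $m_3,\dots,m_{j-1}$ are normalized. Then $U_j$ has three properties.

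First, $\partial U_j=0$, by the Jacobi identity.

Second, $U_j$ vanishes on shuffles, because operations with this property form a Lie subalgebra \cite[\S13.1]{LV}.

Third, $U_j$ is normalized. This is clear for the brackets with $a,b\ge3$. The bracket $[m_2,m_2]$ is twice the associator, which vanishes if an argument is the unit. For $b\ge3$, insert $1$ into an argument of $[m_2,m_b]$. Only the two terms in which $m_2$ multiplies this $1$ by a neighbour survive. They are equal and have opposite signs.

We can therefore define
\[
m_j:=-\sigma U_j.
\]
By Lemma \ref{lem:norm}, this is a normalized local operation satisfying \eqref{eq:stasheff}. Vanishing on shuffles means being annihilated by certain elements of the group algebra of the symmetric group. Since $\sigma$ is equivariant, $m_j$ inherits this property from $U_j$. This completes the recursion, in which only the metric was used.

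Property (i) follows from (O1) and Lemma \ref{lem:linear}(i). Property (ii) follows from (i), since $1$ is a unit and the higher operations are normalized.

The first part of (iii) is Lemma \ref{lem:transv}. For the second, let $e=n-\sum\deg T_i$ be the expected dimension. The current $m_j(T_1,\dots,T_j)$ has dimension $e+j-2>e$. It is supported in a subanalytic set of dimension at most $e$, so it vanishes by (F2).

The inclusion $\Omega(M)\subset\cT(M)$ is a strict morphism by (ii). It is a quasi-isomorphism because $\BS$ preserves both complexes and
\[
T-H_T=d\,\BS(T)+\BS(dT).\qedhere
\]
\end{proof}

The next two examples show that the higher products are necessary, and that some restriction on the currents is necessary.

\begin{example}\label{ex:circle}
Let $\theta$ be the indicator function of an arc of the circle. Then $\theta\cdot\theta=\theta$. Commutativity and the Leibniz rule force $\theta\cdot d\theta=\frac12d\theta$. Hence
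\[
(\theta\cdot\theta)\cdot d\theta=\tfrac12\,d\theta,\qquad\theta\cdot(\theta\cdot d\theta)=\tfrac14\,d\theta.
\]
This is a familiar obstruction to multiplying distributions. It shows that $m_3\ne0$.
\end{example}

\begin{example}
For $n\ge3$ there is no $C^\infty(M)$-bilinear product with unit $1$ on all normal currents. Indeed, in a chart the functions $u_i=x_i/|x|^2$ have bounded variation, and $\sum x_iu_i=1$. After cutting off near the origin, such a product would give
\[
\delta_0=\sum(x_iu_i)\cdot\delta_0=\sum u_i\cdot(x_i\delta_0)=0.
\]
\end{example}

\section{Integer coefficients}

In this section local operations are $\Z$-linear, act on subanalytic chains, and are required to satisfy only (O1) and (O2). We replace heat flow by flows of vector fields, and limits by specialization, in the spirit of \cite[Chapters 5 and 11]{Fu}.

Let $Q$ be a chain on a product $Y\times\bS$, supported in $0\le s\le1$. Denote by $Q^0$ and $Q^+$ its restrictions to $\{s=0\}$ and $\{0<s<1\}$. Its \emph{specialization} is the chain
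\[
\spe Q=J\big((d(Q^+))^0\big)\in\cC(Y).
\]
It depends only on the restriction of $Q$ to $0<s<\varepsilon$, for any $\varepsilon>0$. Near $s=0$ we have $d(Q^+)=(dQ)^++\delta_0\wedge\spe Q$. It follows that $\spe$ commutes with $d$, and that
\begin{equation}\label{eq:sp}
J\big((dQ)^0\big)+dJ(Q^0)=\spe Q.
\end{equation}

Let $V$ be an analytic vector field on $X$ with flow $\phi_s$. For $T\in\cC(X\times B)$, let $E_VT$ be the preimage of $T$ under $(x,s,b)\mapsto(\phi_s(x),b)$, $0<s<1$. Near $s=0$ it satisfies \eqref{eq:E}. In particular $\spe E_VT=T$.

Since $X$ embeds analytically in a Euclidean space, there are analytic vector fields $V_1,\dots,V_r$ that span $TX$. For $\mathbf s=(s_1,\dots,s_r)$, let $\phi_{\mathbf s}$ be the composite of their flows, ordered so that $E_{V_1}\cdots E_{V_r}T$ is the preimage of $T$ under $(x,\mathbf s,b)\mapsto(\phi_{\mathbf s}(x),b)$. For small $\varepsilon$ and every $x$, the map $\mathbf s\mapsto\phi_{\mathbf s}(x)$ is a submersion on $(0,\varepsilon)^r$.

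Define $f^\sharp T$ by applying $\spe_r\cdots\spe_1$ to the preimage of $T$ under the submersion
\[
N\times(0,\varepsilon)^r\times B\to X\times B,\qquad(z,\mathbf s,b)\mapsto\big(\phi_{\mathbf s}(f(z)),b\big).
\]
Preimages, restrictions and specializations commute with push-forwards and products in $B$. So $f^\sharp$ is a local operation of degree zero, with $\partial f^\sharp=0$ and $f^\sharp1=1$.

The next lemma replaces Lemma \ref{lem:linear}. Call $T$ \emph{trivial at a point} if, near that point, it is the image of a chain $1\times S$ on some $X\times B'$ under a germ of analytic diffeomorphism $(x,b')\mapsto(x,\gamma(x,b'))$.

\begin{lemma}\label{lem:trivial}
If $P(1)=0$ and $T$ is trivial at $(f(z),b)$, then $P(T)=0$ near $(z,b)$.
\end{lemma}

\begin{proof}
Restrict $1\times S$ to a small closed ball and lift it to the graph of $\gamma$. This gives a chain $Q$ on $X\times B\times B'$. By (O1), $P(Q)$ is supported on the submanifold $\{b=\gamma(f(z),b')\}$. That submanifold projects diffeomorphically onto open subsets of both $N\times B$ and $N\times B'$. By (O1) and (O2), near the relevant points the two projections of $P(Q)$ are $P(T)$ and $P(1)\times S=0$.
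\end{proof}

\begin{prop}\label{prop:Z}
The complex of integral local operations over $f$ with $P(1)=0$ is contractible.
\end{prop}

\begin{proof}
For an analytic vector field $V$ put
\[
(\sigma_VP)(T)=-J\big((PE_VT)^0\big),\qquad P^V(T)=\spe(PE_VT).
\]
Both satisfy (O2) and vanish on $1$. They satisfy (O1), because the support of $E_VT$ meets $\{s=0\}$ exactly in $\supp T$. Apply \eqref{eq:sp} to $Q=PE_VT$, and use that near $s=0$
\[
dQ=(\partial P)E_VT+(-1)^pPE_V\,dT+\delta_0\wedge PT.
\]
The result is
\[
\partial(\sigma_VP)+\sigma_V(\partial P)=P-P^V.
\]
Do this successively for $V_1,\dots,V_r$. We find that the identity map of our complex is homotopic to
\[
P\longmapsto\spe_r\cdots\spe_1\circ P\circ E_{V_1}\cdots E_{V_r}.
\]
This map is zero. Indeed, over $(0,\varepsilon)^r$ we may locally use $\phi_{\mathbf s}(x)$ in place of $\dim X$ of the coordinates $s_i$. So $E_{V_1}\cdots E_{V_r}T$ is trivial at every point there. By Lemma \ref{lem:trivial}, its image under $P$ vanishes over $(0,\varepsilon)^r$, and the iterated specialization depends only on that region.
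\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Define integral $j$-ary local operations as in Section \ref{sec:product}. Let $\cO(j)$ consist of those for which $P(1,\dots,1)$ is an integer constant, and put $\cO(0)=\Z$. This is an operad, and evaluation at $(1,\dots,1)$ maps it onto the commutative operad.

Let $m_2\in\cO(2)$ be the pull-back $f^\sharp$ by the diagonal, formed with the vector fields $(V_i,0)$ and $(0,V_i)$ on $M\times M$. Since $\spe E_V=\id$, the chain $1$ is a two-sided unit. By Lemma \ref{lem:transv}, $m_2$ extends the transverse intersection.

Inserting $1$ in the first argument gives a chain map $\cO(j)\to\cO(j-1)$. It is onto, since $P$ is the image of the operation $m_2(T_1,P(T_2,\dots,T_j))$. Its kernel is contractible: apply the homotopies of Proposition \ref{prop:Z} in the first argument, as in the proof of Lemma \ref{lem:norm}. By induction, $\cO(j)\to\Z$ is a surjective quasi-isomorphism for every $j$.

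Now take a cofibrant $E_\infty$ operad in arities $j\ge1$, for instance the cobar--bar resolution of the Barratt--Eccles operad \cite{BM}. It is built by attaching generators on which the symmetric groups act freely. So its map to the commutative operad lifts to $\cO$, one generator at a time. We may send the binary generator of degree zero to $m_2$. This gives the required action on $\cC(M)$.

An operation of negative degree produces a chain of dimension greater than the expected one. The last assertion of the theorem therefore follows from (O1).
\end{proof}

\begin{remark}
Being local, these operations act on the sheaf of subanalytic chains. This sheaf is a soft resolution of the constant sheaf $\Z$ \cite[\S9.2]{KS}, and by the definition of $\cO$ the inclusion of $\Z$ respects all operations. So the structure is a model for the usual $E_\infty$ structure on $R\Gamma(M,\Z)$.
\end{remark}

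\appendix
\section{Sign conventions}\label{app}

\begin{itemize}
\item[(1)] A $p$-chain $C$ defines the current $[C]$ by $\int\eta\wedge[C]=\int_C\eta$. Thus $[M]=1$ and $d[C]=(-1)^p[\partial C]$.
\item[(2)] Push-forward is defined by $\int\eta\wedge g_*T=\int g^*\eta\wedge T$. It commutes with $d$, and $g_*(g^*\varphi\wedge T)=\varphi\wedge g_*T$. We write $\int_y$ or $\int_Y$ for push-forward along the last factor of $X\times Y$.
\item[(3)] The exterior product is $S\times T=S(x)\wedge T(y)$. Factors of a product manifold are reordered by pull-back, with the Koszul rule for signs.
\item[(4)] An operator $A$ in the variable $x$ acts by $S\times T\mapsto AS\times T$. One has $(\id\times g)_*(S\times T)=S\times g_*T$, so these two kinds of operators commute without sign.
\item[(5)] If $i_a:B\to\bS\times B$ is the inclusion at $s=a$, then
\[
(\id\times i_a)_*T=(-1)^{|T|+\dim B}\,\delta_a\wedge T.
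\]
Hence (O2) gives $P(\delta_a\wedge T)=(-1)^p\,\delta_a\wedge P(T)$ for an operation of degree $p$.
\end{itemize}

\end{document}
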